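\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{MainThm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Thurston's metric in variable curvature]{Thurston's metric and best Lipschitz maps on surfaces of variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For hyperbolic metrics on a closed surface, Thurston proved that three quantities coincide: the logarithm $d_T$ of the maximal stretch, the associated Finsler distance $d_F$, and the logarithm of the least Lipschitz constant $L$. Guillarmou, Knieper and Lefeuvre conjectured that $d_T=d_F$ remains true in variable negative curvature. We settle this question for surfaces. The conjecture fails in every genus, on an open set of pairs of metrics. It holds, however, up to a universal additive constant: any two negatively curved metrics satisfy $d_T\le d_F\le\log L\le d_T+\log(4/\pi)$. In particular, it holds exactly whenever the maximal stretch equals the least Lipschitz constant.
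\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented surface of genus $\mathcal G\ge2$, and let $R^-(M)$ be the space of smooth negatively curved metrics on $M$. There are three natural ways to measure how much a metric $g_2\in R^-(M)$ exceeds another one, $g_1$. The first compares closed geodesics, through the \emph{maximal stretch} and the \emph{Thurston distance}
$$S(g_1,g_2)=\sup_{[\gamma]}\frac{\ell_{g_2}(\gamma)}{\ell_{g_1}(\gamma)},\qquad d_T=\log S .$$
The second uses maps: $L(g_1,g_2)$ is the least Lipschitz constant of a map $(M,g_1)\to(M,g_2)$ homotopic to the identity. The third uses deformations. The \emph{Finsler distance} is
$$d_F(g_1,g_2)=\inf\int_0^1\sup_{[\gamma]}\frac{d}{dt}\log\ell_{G_t}(\gamma)\,dt ,$$
where $G_t$ runs over the paths in $R^-(M)$ that join the two isotopy classes. Thurston \cite{Th98} proved that on Teichm\"uller space
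$$d_T=d_F=\log L .$$

Guillarmou, Knieper and Lefeuvre introduced $d_T$ and $d_F$ on the space $R_1^-(M)$ of negatively curved metrics of topological entropy one, in any dimension. They observed that $d_T\le d_F$ and conjectured that equality always holds \cite[Conjecture 5.7]{GKL22}. Dai and Knieper \cite{DK25} then asked which parts of Thurston's theory survive in variable curvature. The conjecture is the first of their open questions. They point out that it would imply marked length spectrum rigidity, that it was known only for Teichm\"uller space, and that surfaces are the first case to understand. They also show, building on \cite{GR24}, that $S<L$ can occur.

In this paper we answer the question for surfaces, and we bound the gaps between all three quantities.

\subsection{The Finsler distance and best Lipschitz maps}
\hfill\\
A $1$-Lipschitz map $f$ suggests a path along which no length increases, namely $(1-t)g_1+tf^*g_2$. This path usually leaves $R^-(M)$. We show that it can be replaced by negatively curved paths at an arbitrarily small cost.

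\begin{MainThm}[Theorem \ref{thm,FL}]\label{main1}
For all $g_1,g_2\in R^-(M)$ we have $d_F(g_1,g_2)\le\log L(g_1,g_2)$. In particular, $d_F(g_1,g_2)=d_T(g_1,g_2)$ whenever $S(g_1,g_2)=L(g_1,g_2)$.
\end{MainThm}

By the work of Gu\'eritaud and Kassel \cite{GK17}, in the form given in \cite[Section 6.4]{DK25}, the equality $S=L$ holds as soon as $\max|K_{g_1}|<L(g_1,g_2)^2\min|K_{g_2}|$. This is an open condition, satisfied by any two non-isotopic hyperbolic metrics. So the conjecture is true on a neighborhood of every such pair.

\subsection{The least Lipschitz constant and the maximal stretch}
\hfill\\
Although $L$ can exceed $S$, their ratio is bounded independently of the genus and of the curvature.

\begin{MainThm}[Theorem \ref{thm,LS}]\label{main2}
For all $g_1,g_2\in R^-(M)$ we have $L(g_1,g_2)\le\frac4\pi S(g_1,g_2)$.
\end{MainThm}

Together, the two theorems give the following form of Thurston's theorem in variable curvature.

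\begin{corollary}\label{cor,chain}
On $R^-(M)$,
$$d_T\ \le\ d_F\ \le\ \log L\ \le\ d_T+\log\tfrac4\pi .$$
\end{corollary}

\subsection{The conjecture fails in every genus}
\hfill\\
The additive constant in Corollary \ref{cor,chain} cannot be removed from the comparison of $d_F$ with $d_T$.

\begin{MainThm}[Theorem \ref{thm,gap}]\label{main3}
There is a constant $c>0$ with the following property. For every genus $\mathcal G\ge2$ there is a nonempty open set of pairs $(g_1,g_2)\in R_1^-(M)\times R_1^-(M)$ such that every continuous path in $R^-(M)$ between their isotopy classes contains a metric $g$ with
$$d_T(g_1,g)+d_T(g,g_2)\ge d_T(g_1,g_2)+c .$$
In particular, $d_F(g_1,g_2)\ge d_T(g_1,g_2)+c$, and no such path is a geodesic for $d_T$.
\end{MainThm}

Thus $\sup(d_F-d_T)$ lies between $c$ and $\log(4/\pi)$ in every genus. Both the set where the conjecture holds and the set where it fails have nonempty interior.

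The obstruction comes from three closed geodesics whose lifts bound two overlapping triangles. We construct $g_1$ and $g_2$ so that the first triangle has the larger perimeter for $g_1$ and the smaller one for $g_2$. Along any path the two perimeters must agree at some moment. At that moment, planarity and nonpositive curvature force one of three other geodesics to be too short.

All our arguments are two-dimensional. They do not give marked length spectrum rigidity in higher dimensions, and we do not claim that the constant $4/\pi$ is optimal for closed surfaces.

\subsection{Other related works}
\hfill\\
Lang, Pavlovi\'c and Schroeder \cite{LPS00} proved that Lipschitz maps into Hadamard surfaces extend with a universal loss in the constant, so a bound of the type of Theorem \ref{main2} is to be expected. Our proof adapts the Steiner point of a convex body, whose Lipschitz constant in the Euclidean plane is $4/\pi$ (see \cite{Vi85}).

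The proof of Theorem \ref{main1} uses two classical facts in a weighted form. Harmonic surfaces are saddle surfaces (see \cite{Sa78}, and \cite{PS19} for a metric version). Harmonic homotopy equivalences between negatively curved surfaces are diffeomorphisms \cite{SY78,Sa78}; our argument for this follows Rad\'o and Kneser, and \cite{AN01} treats weighted maps in the plane. Weights dual to a Lipschitz constant also appear in \cite{DU22} and \cite[Section 5]{DK25}. Comparison inequalities have recently been used in \cite{JM26} to constrain marked length spectra of negatively curved surfaces, for a different purpose.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec,prelim} collects basic properties of $d_T$ and $d_F$.
\item Section \ref{sec,harm} introduces weighted harmonic maps and proves Theorem \ref{main1}.
\item Section \ref{sec,steiner} proves Theorem \ref{main2}.
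\item Section \ref{sec,gap} proves Theorem \ref{main3}. It does not use Sections \ref{sec,harm} and \ref{sec,steiner}.
\item Appendix \ref{app,smooth} contains a smoothing lemma, and Appendix \ref{app,open} lists open questions.
\end{itemize}

\subsection{Some notations}
\hfill\\
We write $\wM$ for the universal cover and $\Gamma$ for the deck group. For $\gamma\in\Gamma\setminus\{1\}$, the number $\ell_g(\gamma)$ is the length of the closed $g$-geodesic in its class. Inequalities such as $\ell_g\le\ell_{g'}$ are meant for all $\gamma$. Distances $d_g$ are taken in $\wM$. Two metrics are \emph{isotopic} if they differ by a diffeomorphism homotopic to the identity. Spaces of metrics carry the $C^\infty$ topology.

\section{The Thurston distance and the Finsler distance}\label{sec,prelim}

For $g\in R^-(M)$ and a symmetric $2$-tensor $q$, the Finsler norm of \cite{GKL22} is
$$\|q\|_g=\frac12\max_m\int q(v,v)\,dm(v),$$
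where $m$ runs over the invariant probability measures of the geodesic flow of $g$. Closed orbit measures are dense among these \cite{Si72}. Hence the first variation formula gives, along a smooth path,
\begin{equation}\label{eq,norm}
\|\dot G_t\|_{G_t}=\sup_\gamma\frac{d}{dt}\log\ell_{G_t}(\gamma).
\end{equation}

\begin{definition}
The \emph{length} of a piecewise smooth path $G_t$ in $R^-(M)$ is $\int\|\dot G_t\|_{G_t}\,dt$. The infimum of the lengths of paths from $g_1$ to a metric isotopic to $g_2$ is denoted by $d_F(g_1,g_2)$.
\end{definition}

We do not normalize the metrics, so these numbers may be negative.

\begin{lemma}\label{lem,basic}
The following statements hold.
\begin{enumerate}
\item The functions $d_T$, $d_F$ and $\log L$ depend only on isotopy classes and satisfy the triangle inequality. Replacing $(g_1,g_2)$ by $(a^2g_1,b^2g_2)$ adds $\log(b/a)$ to each of them.
\item A path from $g_1$ to $g_2$ through $g$ has length at least $d_T(g_1,g)+d_T(g,g_2)$. In particular, $d_T\le d_F$.
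\item If $g_1,g_2\in R_1^-(M)$, then $d_F(g_1,g_2)$ is the infimum over paths in $R_1^-(M)$. It is therefore the distance defined in \cite{GKL22}.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq,norm}, replacing $G_t$ by $e^{2k(t)}G_t$ changes the length by $k(1)-k(0)$. This gives the scaling rule for $d_F$, and the rest of (1) is clear. Integrating \eqref{eq,norm} gives (2). The topological entropy $h(G_t)$ is smooth along smooth paths \cite{KKPW89}, and $h(G_t)^2G_t$ has entropy one. This gives (3).
\end{proof}

We also use two facts from \cite{DK25}. The function $S$ is continuous \cite[Proposition 3.4]{DK25}. Moreover, for $g_1,g_2\in R^-(M)$ there is a constant $C$ such that
\begin{equation}\label{eq,coarse}
d_{g_2}(x,y)\le S(g_1,g_2)\,d_{g_1}(x,y)+C\qquad\text{for all }x,y\in\wM .
\end{equation}
Indeed, the integral of the infinitesimal time change along the $g_1$-geodesic from $x$ to $y$ differs from $d_{g_2}(x,y)$ by a bounded amount \cite[Lemma 2.3]{DK25}. It exceeds $S(g_1,g_2)d_{g_1}(x,y)$ by at most the oscillation of a supersolution \cite[Proposition 3.10]{DK25}.

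\section{Weighted harmonic maps and the Finsler distance}\label{sec,harm}

Throughout this section we fix $g_1\in R^-(M)$ and use it as background metric.

\subsection{Weighted harmonic maps}
\hfill\\
A \emph{weight} is a smooth, symmetric, positive definite contravariant $2$-tensor $A$ on $M$. For a symmetric $2$-tensor $q$ we put
$$E_A(q)=\int_M A^{ij}q_{ij}\,d\vol_{g_1}.$$

Let $g\in R^-(M)$. There is a unique smooth map $f=f_{A,g}$ homotopic to the identity that minimizes $E_A(f^*g)$. To see this, equip $M\times S^1$ with the metric $A^{-1}+\varphi^2d\theta^2$, where $\varphi\,d\vol_{A^{-1}}=d\vol_{g_1}$. By \cite{ES64,Ha67}, the projection to $(M,g)$ is homotopic to a unique harmonic map, and this map minimizes the energy. By uniqueness it does not depend on $\theta$.

The map $f_{A,g}$ also minimizes among Lipschitz maps, by approximation. It depends continuously on $A$ in the $C^1$ topology, by uniqueness and the a priori estimates for harmonic maps into nonpositively curved targets. It satisfies
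\begin{equation}\label{eq,EL}
A^{ij}(\nabla df)_{ij}+(\nabla_iA^{ij})\,\partial_jf=0 .
\end{equation}

\begin{lemma}\label{lem,diffeo}
The map $f_{A,g}$ is a diffeomorphism.
\end{lemma}
\begin{proof}
Let $\tilde f$ be the $\Gamma$-equivariant lift. It moves points by a $g$-distance at most some constant $C_0$. Let $\rho$ be the signed distance to a geodesic line $l$ of $(\wM,g)$, and put $u=\rho\circ\tilde f$. Then $|u-\rho|\le C_0$. In Fermi coordinates one sees that $\Hess\rho=\rho\,Q$, with $Q$ smooth and positive semidefinite. So \eqref{eq,EL} gives
\begin{equation}\label{eq,scalar}
\nabla_i(A^{ij}\partial_ju)=b\,u,\qquad b\ge0\text{ smooth}.
\end{equation}

We claim that $\{u>0\}$ is connected. One of its components contains $\{\rho>C_0\}$. Suppose that $\Omega$ is another one. Then $m=\sup_\Omega u$ is positive and finite. Choose $p_k\in\Omega$ with $u(p_k)\to m$. After passing to a subsequence, there are $\gamma_k\in\Gamma$ such that $\gamma_kp_k\to p_\infty$ and $\gamma_kl\to l_\infty$. The functions $u\circ\gamma_k^{-1}$ converge locally uniformly to the function $u_\infty$ associated with $l_\infty$.

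Let $\Omega_\infty$ be the component of $\{u_\infty>0\}$ containing $p_\infty$. Each compact subset of $\Omega_\infty$ lies in $\gamma_k\Omega$ for large $k$. Hence $u_\infty\le m=u_\infty(p_\infty)$ on $\Omega_\infty$. By \eqref{eq,scalar} and the strong maximum principle, $u_\infty\equiv m$ there. Then $\Omega_\infty$ has no boundary, so $u_\infty$ is constant. This is absurd, since $u_\infty$ is unbounded, and the claim follows. In the same way, $\{u<0\}$ is connected.

Suppose now that $d\tilde f$ is singular at $p$. Choose $l$ through $\tilde f(p)$ with its tangent line containing the image of $d\tilde f_p$. Then $u(p)=0$ and $du(p)=0$. By unique continuation \cite{Ar57}, $u$ vanishes to a finite order at $p$. Its leading Taylor polynomial has degree at least two and is harmonic for the constant coefficients $A^{ij}(p)$. So there are four short arcs issuing from $p$ on which $u$ has alternating signs. Joining the two positive arcs inside $\{u>0\}$ gives a Jordan curve that separates the two negative arcs. This contradicts the connectedness of $\{u<0\}$.

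Thus $f$ is a covering map. Being homotopic to the identity, it is a diffeomorphism.
\end{proof}

\begin{lemma}\label{lem,saddle}
Let $A$ be a weight and $g',g''\in R^-(M)$. Then
$$G_t=(1-t)f_{A,g'}^*g'+t\,f_{A,g''}^*g'',\qquad0\le t\le1,$$
is a path in $R^-(M)$ from the isotopy class of $g'$ to that of $g''$.
\end{lemma}
\begin{proof}
The endpoints are covered by Lemma \ref{lem,diffeo}. For $0<t<1$, the metric $G_t$ is induced by the immersion $F=(f_{A,g'},f_{A,g''})$ into the product $(M,(1-t)g')\times(M,tg'')$. Both components satisfy \eqref{eq,EL}, and hence so does $F$. The second term of \eqref{eq,EL} is tangent to the image. So the second fundamental form has zero $A$-trace in each normal direction, and therefore nonpositive determinant. By the Gauss equation, the curvature of $G_t$ is at most the ambient curvature of the tangent plane. The latter is negative, since this plane projects isomorphically to both factors.
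\end{proof}

\subsection{Metrics with small energy}
\hfill\\
The next lemma allows us to jump from $g_1$ to a metric that is close to it only in a weak sense. The comparison of energy and length in its proof goes back to \cite{CF90}.

\begin{lemma}\label{lem,jump}
Let $g^{(k)}\in R^-(M)$ be a sequence with
$$\ell_{g^{(k)}}\ge(1-o(1))\,\ell_{g_1},\qquad\int_M\tr_{g_1}g^{(k)}\,d\vol_{g_1}\le2\vol(M,g_1).$$
Then $\limsup_kd_F(g_1,g^{(k)})\le0$.
\end{lemma}
\begin{proof}
Take $A=g_1^{-1}$, so that $f_{A,g_1}$ is the identity, and let $q_k=f_{A,g^{(k)}}^*g^{(k)}$. By Lemma \ref{lem,saddle}, the straight segment from $g_1$ to $q_k$ lies in $R^-(M)$. If $q_k\le(1+\eps)g_1$, its length is at most $\frac12\log(1+\eps)$. So it suffices to show that $q_k\le(1+o(1))g_1$.

Let $m$ be the normalized Liouville measure of $g_1$. Energy minimality gives $\int q_k(v,v)\,dm\le1$. The $q_k$-length of the closed $g_1$-geodesic in the class of $\gamma$ is at least $\ell_{g^{(k)}}(\gamma)$. Approximating $m$ by closed orbit measures, we get $\int\sqrt{q_k(v,v)}\,dm\ge1-o(1)$. Hence $\sqrt{q_k(v,v)}\to1$ in $L^2(m)$, and $q_k\to g_1$ in $L^1$.

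The trace-free part of $q_k$ is the real part of a holomorphic quadratic differential. These form a finite-dimensional space, so this part tends to zero uniformly. The energy density $e_k=\frac12\tr_{g_1}q_k$ satisfies $\Delta e_k\ge-Ce_k$ by the Bochner formula, with $C$ depending only on $g_1$. Therefore $e_k\le e^{Cs}e^{s\Delta}e_k$ for every $s>0$. Since $e_k\to1$ in $L^1$, we obtain $\limsup_k\max e_k\le e^{Cs}$. Now let $s\to0$.
\end{proof}

Finitely many weighted energies control the whole marked length spectrum from above.

\begin{lemma}\label{lem,tests}
For each $\delta>0$ there is a finite set $\mathcal A$ of weights such that every $G\in R^-(M)$ with $E_A(G)\le E_A(g_1)$ for all $A\in\mathcal A$ satisfies $\ell_G\le(1+\delta)\ell_{g_1}$.
\end{lemma}
\begin{proof}
Put $r=\delta/5$. Choose a $\Gamma$-invariant, locally finite, $r$-dense set $N$ in $(\wM,g_1)$. Choose equivariantly, for each $p\in N$, a smooth probability measure $\mu_p$ supported in the $r$-ball about $p$. Let $c_{xy}\colon[0,1]\to\wM$ be the $g_1$-geodesic from $x$ to $y$. For $p,p'\in N$ with $d_{g_1}(p,p')\le1+2r$, consider
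$$q\longmapsto\iint\int_0^1q(\dot c_{xy},\dot c_{xy})\,ds\,d\mu_p(x)\,d\mu_{p'}(y).$$
This functional is $E_{A^0}$ for a smooth positive semidefinite tensor $A^0$ on $M$. Indeed, for $s\le\frac12$ we can change variables by the diffeomorphism $x\mapsto c_{xy}(s)$, and for $s\ge\frac12$ by $y\mapsto c_{xy}(s)$. Add a small positive multiple of $g_1^{-1}$ to $A^0$ to get a weight $A$ with $E_A(g_1)\le(1+5r)^2$. There are finitely many pairs $(p,p')$ modulo $\Gamma$, and we let $\mathcal A$ consist of the resulting weights.

If $G$ is as in the statement, the Cauchy--Schwarz inequality gives
$$\iint d_G(x,y)\,d\mu_p(x)\,d\mu_{p'}(y)\le E_A(G)^{1/2}\le1+\delta .$$
Given $\gamma$, choose $p_0,p_1,\dots\in N$ within distance $r$ of the points at integer times on its $g_1$-axis. By the triangle inequality, the mean $G$-distance between $\mu_{p_0}$ and $\mu_{p_n}$ is at most $n(1+\delta)$. For $n=\lfloor k\ell_{g_1}(\gamma)\rfloor$, the point $p_n$ stays at bounded distance from $\gamma^kp_0$. Hence $k\ell_G(\gamma)\le k(1+\delta)\ell_{g_1}(\gamma)+O(1)$ as $k\to\infty$.
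\end{proof}

\subsection{The upper bound for the Finsler distance}

\begin{theorem}\label{thm,FL}
For all $g_1,g_2\in R^-(M)$ we have $d_F(g_1,g_2)\le\log L(g_1,g_2)$.
\end{theorem}
\begin{proof}
After rescaling $g_2$, we may assume that $L(g_1,g_2)=1$. Let $f_0$ be a best Lipschitz map, so that $f_0^*g_2\le g_1$ almost everywhere. Fix $\tau\in(0,1)$. Let $A_1,\dots,A_n$ be the weights given by Lemma \ref{lem,tests} for $\delta=\tau^2$, together with $g_1^{-1}$. Rescale them so that $E_{A_j}(g_1)=1$.

For $A$ in their convex hull, let $G^A_t$ be the path of Lemma \ref{lem,saddle} for $g'=g_1$ and $g''=g_2$. Put
$$\mathcal E(A)=E_A(G_\tau^A)=\min_{f',f''}E_A\big((1-\tau)f'^*g_1+\tau f''^*g_2\big).$$
Taking $(f',f'')=(\mathrm{id},f_0)$ shows that $\mathcal E(A)\le1$. Choose $A$ that maximizes the continuous function $\mathcal E$. For $B=(1-s)A+sA_j$ with $0<s<1$, we have
$$\mathcal E(A)\ge\mathcal E(B)=(1-s)E_A(G_\tau^B)+sE_{A_j}(G_\tau^B)\ge(1-s)\mathcal E(A)+sE_{A_j}(G_\tau^B).$$
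So $E_{A_j}(G_\tau^B)\le\mathcal E(A)\le1$. Letting $s\to0$ and writing $G_t=G_t^A$, we find
\begin{equation}\label{eq,minimax}
E_{A_j}(G_\tau)\le E_{A_j}(g_1)\qquad\text{for all }j.
\end{equation}
By Lemma \ref{lem,tests}, $\ell_{G_\tau}^2\le(1+3\tau^2)\ell_{g_1}^2$.

For each $\gamma$, the number $\ell_{G_t}(\gamma)^2$ is the infimum of $\int_0^1G_t(\dot c,\dot c)\,ds$ over loops $c$ in the class of $\gamma$. It is therefore a concave function of $t$. Its values at $0$ and $1$ are $\ell_{g_1}(\gamma)^2$ and $\ell_{g_2}(\gamma)^2$. Concavity gives
$$\ell_{G_t}^2\ge(1-t)\ell_{g_1}^2+t\ell_{g_2}^2\ge a\,\ell_{g_1}^2,\qquad a=\min\{1,S(g_2,g_1)^{-2}\},$$
and, for $t\ge\tau$,
$$\frac{d}{dt}\ell_{G_t}^2\le\frac{\ell_{G_\tau}^2-\ell_{g_1}^2}{\tau}\le3\tau\,\ell_{g_1}^2 .$$
By \eqref{eq,norm}, it follows that $d_F(G_\tau,g_2)\le3\tau/(2a)$.

Now let $\tau\to0$. The metrics $G_\tau$ satisfy the assumptions of Lemma \ref{lem,jump}: we have $\ell_{G_\tau}^2\ge(1-\tau)\ell_{g_1}^2$, and \eqref{eq,minimax} includes the weight $g_1^{-1}$. The triangle inequality gives $d_F(g_1,g_2)\le0$.
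\end{proof}

\section{The least Lipschitz constant and the maximal stretch}\label{sec,steiner}

Let $Y=(\wM,g_2)$. For a unit vector $v\in T_yY$, let $\rho_v$ be the signed distance to the geodesic line through $y$ orthogonal to $v$, positive on the side of $v$. These functions are monotone under parallel transport.

\begin{lemma}\label{lem,lines}
Let $c$ be a unit speed geodesic in $Y$ and $v_t$ a parallel unit field along $c$. Put $a=\langle v_t,\dot c(t)\rangle$. Then, for all $z\in Y$ and $t\ge0$,
$$a\big(\rho_{v_t}(z)-\rho_{v_0}(z)\big)\le-a^2t .$$
\end{lemma}
\begin{proof}
The lines orthogonal to $v_t$ form a geodesic variation. At each time $t$, the normal component $j$ of its Jacobi field satisfies $j(0)=a$ and $j'(0)=0$. Since the curvature is negative, $aj\ge a^2$ along the whole line. By the first variation formula, $\partial_t\rho_{v_t}(z)$ is the value of $-j$ at the foot of the perpendicular from $z$.
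\end{proof}

\begin{theorem}\label{thm,LS}
For all $g_1,g_2\in R^-(M)$ we have $L(g_1,g_2)\le\frac4\pi S(g_1,g_2)$.
\end{theorem}
\begin{proof}
Fix $S'>S(g_1,g_2)$. For $x\in\wM$ and a unit vector $v$ of $Y$, put
$$\psi_v(x)=\sup_{z\in\wM}\big(\rho_v(z)-S'd_{g_1}(x,z)\big).$$
By \eqref{eq,coarse}, the supremum can be restricted to a ball of fixed radius about $x$. So $\psi_v(x)$ is finite and continuous in $v$. It is $S'$-Lipschitz in $x$ with respect to $g_1$. For each $x$, define a continuous vector field on $Y$ by integrating over unit circles:
$$V_x(y)=\frac1\pi\int_{v\in T_yY,\ |v|=1}\psi_v(x)\,v\,dv .$$
Since $\int_0^{2\pi}|\cos\theta|\,d\theta=4$, we have
\begin{equation}\label{eq,VLip}
|V_x(y)-V_{x'}(y)|\le\tfrac4\pi S'\,d_{g_1}(x,x').
\end{equation}

For either sign of $a$, the inequality of Lemma \ref{lem,lines} passes to the supremum over $z$. Thus $a(\psi_{v_t}(x)-\psi_{v_0}(x))\le-a^2t$. Integrating over $v_0$ and using $\int a^2\,dv_0=\pi$, we obtain
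$$\langle V_x(c(t)),\dot c(t)\rangle\le\langle V_x(c(0)),\dot c(0)\rangle-t$$
along every unit speed geodesic $c$. Hence $V_x$ points inwards on large circles and has a zero $F(x)$. The same inequality gives
$$d_{g_2}(F(x),y)\le|V_x(y)|\qquad\text{for all }y\in Y.$$
In particular the zero is unique, so $F$ is $\Gamma$-equivariant. Taking $y=F(x')$ and using \eqref{eq,VLip}, we see that $F$ is $\frac4\pi S'$-Lipschitz. It descends to a map of $M$ homotopic to the identity. Finally, let $S'$ decrease to $S(g_1,g_2)$.
\end{proof}

Corollary \ref{cor,chain} follows from Lemma \ref{lem,basic} and Theorems \ref{thm,FL} and \ref{thm,LS}.

\section{Pairs of metrics with $d_F>d_T$}\label{sec,gap}

In this section, indices $i$ are taken modulo $3$.

\subsection{Two overlapping triangles}
\hfill\\
The following lemma is the step that uses planarity.

\begin{lemma}\label{lem,planar}
Let $T$ and $T'$ be nondegenerate solid geodesic triangles in a Hadamard surface $Y$, with vertices $a_i$ and $b_i$. Let $H_i'$ be the closed half-plane that contains $T'$ and is bounded by the line through $b_{i-1}$ and $b_{i+1}$. Assume that $a_{i-1},a_{i+1}\in H_i'$ for each $i$.

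Let $A_i$ and $B_i$ be closed balls centered at $a_i$ and $b_i$, such that $A_1\cap A_2\cap A_3$ and $B_1\cap B_2\cap B_3$ are nonempty. Then $A_i\cap B_i\ne\emptyset$ for some $i$.
\end{lemma}
\begin{proof}
It suffices to prove this after an arbitrarily small increase of the radii. Nearest point projection to $T$ does not increase the distances to its vertices. So we may assume that the $A_i$ have a common point $z$ in the interior of $T$. On each side of $T$, choose an interior point that lies in the balls of both endpoints. Joining $z$ to these three points and to the vertices cuts $T$ into six triangles. By convexity, the two triangles at $a_i$ lie in $A_i$.

Subdivide $T'$ in the same way, and let $h\colon T'\to T$ be a homeomorphism matching the subdivisions. It maps the side opposite $b_i$ to the side opposite $a_i$. For each $p\in T'$, there is an $i$ with $p\in B_i$ and $h(p)\in A_i$.

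There is a continuous retraction $R\colon Y\to T'$ that maps $Y\setminus H_i'$ into the side opposite $b_i$. To construct it, note that the three lines cut $Y\setminus T'$ into three sectors at the vertices and three regions along the sides. Send each sector to its vertex, and extend over each remaining region, with values in its side, by Tietze's theorem.

By Brouwer's theorem, $h\circ R\colon T\to T$ has a fixed point $p$. If $p\notin H_i'$, then $p=h(R(p))$ lies on the segment $[a_{i-1},a_{i+1}]\subset H_i'$, which is absurd. So $p\in T'$ and $h(p)=p$. Therefore $p\in A_i\cap B_i$ for some $i$.
\end{proof}

\subsection{A family of Euclidean hexagrams}\label{subsec,hexagram}
\hfill\\
For $s\in[0,\infty)^3$, let $\bar a_1,\bar a_2,\bar a_3\in\R^2$ be points with $|\bar a_i-\bar a_j|=s_i+s_j$ for $i\ne j$. For $\kappa\in\R^3$ define the continuous function
$$\omega(s,\kappa)=\min_{z\in\R^2}\max_i\big(|z-\bar a_i|-s_i-\kappa_i\big).$$
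The minimum is attained in the solid triangle. If the three terms agree at a point of the solid triangle, then this point is the minimizer, because any other point is farther from some vertex.

Let $a_1,a_2,a_3$ be points of a Hadamard surface with the same mutual distances. By Reshetnyak's theorem \cite{Re68}, there is a $1$-Lipschitz map from the solid Euclidean triangle to the surface that sends $\bar a_i$ to $a_i$. Hence
\begin{equation}\label{eq,balls}
\bigcap_i\overline B\big(a_i,\ s_i+\kappa_i+\omega(s,\kappa)\big)\ne\emptyset .
\end{equation}

Let $e_1,e_2,e_3$ be the unit vectors at angles $0$, $2\pi/3$, $4\pi/3$. Let $r_2=r_3=1$, and let $r_1>1$ be close to $1$. Define $\sigma,\kappa\in\R^3$ by
$$|r_ie_i-r_je_j|=\sigma_i+\sigma_j\quad(i\ne j),\qquad\kappa_i=r_i-\sigma_i .$$
Then $\omega(\sigma,\kappa)=0$, with minimizer the origin. Explicitly,
$$\kappa_2=\kappa_3=1-\tfrac{\sqrt3}2,\qquad\kappa_1=r_1-\sqrt{r_1^2+r_1+1}+\tfrac{\sqrt3}2>\kappa_2 .$$

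\begin{lemma}\label{lem,concave}
If $r_1$ is close enough to $1$, then
$$\omega(s,\kappa)+\omega(t,\kappa)\le0$$
for all $s,t\in[0,\infty)^3$ with $s+t=2\sigma$ and $\sum s_i=\sum t_i$.
\end{lemma}
\begin{proof}
Let $\sigma^*$ and $\kappa^*$ be the values for $r_1=1$. Each has three equal entries, so $\omega(s,\kappa^*)=\omega(s,0)-\kappa_1^*$. If all $s_i$ are positive, $\omega(s,0)$ is the radius of the circle inscribed between three mutually tangent circles of radii $s_i$. Descartes' circle formula gives
$$\frac1{\omega(s,0)}=\sum_i\frac1{s_i}+2\sqrt{\frac{s_1+s_2+s_3}{s_1s_2s_3}} .$$
If some $s_i$ vanishes, then $\omega(s,0)=0$. So on the simplex $\sum s_i=\sum\sigma_i^*$, the function $\omega(\cdot,\kappa^*)$ has a unique maximum. It is attained at $\sigma^*$, has value $0$, and has negative definite Hessian.

The vectors $(e_i,1)\in\R^3$ are linearly independent. Applying the implicit function theorem to the equations $|z-\bar a_i|=s_i+\kappa_i+\omega$, we see that $\omega$ is smooth near $(\sigma^*,\kappa^*)$. So there is an open ball $U$ about $\sigma^*$ such that, for all $\kappa$ near $\kappa^*$, the function $\omega(\cdot,\kappa)$ is concave on the intersection of $U$ with each plane $\sum s_i=\mathrm{const}$. If $s,t\in U$, then $\omega(s,\kappa)+\omega(t,\kappa)\le2\omega(\sigma,\kappa)=0$.

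If the lemma failed for a sequence $r_1\to1$, we would therefore obtain limit points $s,t$ in the above simplex, not both in $U$, with $\omega(s,\kappa^*)+\omega(t,\kappa^*)\ge0$. This contradicts the uniqueness of the maximum.
\end{proof}

Fix such an $r_1$. Let $\xi\in\R^2$ be the vector with $\langle\xi,e_i\rangle=\kappa_{i-1}-\kappa_i$ for all $i$; it exists because these numbers add up to zero. It is nonzero and orthogonal to $e_3$, so it is parallel to none of the $e_i$. For small $\eps$ consider the points
$$a_i(\eps)=(1+\eps)r_ie_i+\eps\xi,\qquad b_i(\eps)=-(1-\eps)r_{i-1}e_i .$$
They are close to the vertices of a regular hexagon, in the cyclic order $a_1,b_3,a_2,b_1,a_3,b_2$. For $i\ne j$ we have
\begin{equation}\label{eq,sides}
|a_i-a_j|=(1+\eps)(\sigma_i+\sigma_j),\qquad|b_{i+1}-b_{j+1}|=(1-\eps)(\sigma_i+\sigma_j).
\end{equation}
By the choice of $\xi$, the component of $a_i-b_i$ along $e_i$ equals $(1+\eps)\sigma_i+(1-\eps)\sigma_{i-1}+\kappa_i+\kappa_{i-1}$. Its orthogonal component is that of $\eps\xi$. Hence
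\begin{equation}\label{eq,diag}
|a_i-b_i|=(1+\eps)\sigma_i+(1-\eps)\sigma_{i-1}+\kappa_i+\kappa_{i-1}+\Delta_i(\eps),
\end{equation}
where $\Delta_i$ is continuous, $\Delta_i(0)=0$, and $\Delta_i(\eps)>0$ for $\eps\ne0$.

Choose a small $\eps_1>0$. Then choose $\eps_2<0$ so close to zero that
$$0<\Delta_i(\eps_2)\le\Delta_i(\eps_1)\qquad\text{for all }i .$$
Let $P_1$ be the six-pointed star formed by the solid triangles $a_1a_2a_3$ and $b_1b_2b_3$ for $\eps=\eps_1$. Let $P_2$ be the convex hexagon spanned by the six points for $\eps=\eps_2$. We call the six points the \emph{ports} (see Figure \ref{fig}).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.35]
\fill[gray!20] (0:1)--(120:1)--(240:1)--cycle;
\fill[gray!20] (60:1)--(180:1)--(300:1)--cycle;
\begin{scope}[xshift=4cm]
\filldraw[fill=gray!20] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\end{scope}
\foreach \x in {0,4}{
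\begin{scope}[xshift=\x cm]
\draw (0:1)--(120:1)--(240:1)--cycle (60:1)--(180:1)--(300:1)--cycle;
\draw[dashed] (0:1)--(180:1) (60:1)--(240:1) (120:1)--(300:1);
\node at (0:1.25){$a_1$}; \node at (60:1.22){$b_3$}; \node at (120:1.22){$a_2$};
\node at (180:1.25){$b_1$}; \node at (240:1.22){$a_3$}; \node at (300:1.22){$b_2$};
\end{scope}}
\end{tikzpicture}
\caption{The star $P_1$ and the hexagon $P_2$. The port $a_i$ will be glued to $b_{i+1}$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem,ports}
Put $u(a_i)=(\eps_2-\eps_1)\sigma_i$ and $u(b_{i+1})=-u(a_i)$. For distinct ports $p$ and $q$, the intrinsic distances satisfy
$$d_{P_2}(p,q)\le d_{P_1}(p,q)+u(p)+u(q).$$
\end{lemma}
\begin{proof}
For two vertices of the same triangle, equality holds by \eqref{eq,sides}. For opposite ports, use \eqref{eq,diag} and $\Delta_i(\eps_2)\le\Delta_i(\eps_1)$. For neighboring ports, $d_{P_1}$ is close to $2/\sqrt3$, while $d_{P_2}$ is close to $1$ and $u$ is close to $0$.
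\end{proof}

\subsection{Two flat metrics on $M$}\label{subsec,flat}
\hfill\\
For $j=1,2$, let $K_j$ be obtained from $P_j$ by identifying $a_i$ with $b_{i+1}$ for each $i$. We call the three resulting points the \emph{nodes}. The identified ports are neighbors, so $K_j$ thickens to an oriented sphere with four holes. Three of its boundary circuits consist of a single boundary arc of $P_j$ between neighboring ports, and the fourth consists of the remaining three arcs.

To each circuit we attach a \emph{collar}. This is an isosceles Euclidean trapezoid of large height $H_j$ with its two legs identified. Its long side has the length of the circuit, and its short side has length $\frac12$. On the long side there is one corner, of angle slightly less than $\pi$, which we place at a node. On the short side there is one corner, of angle slightly more than $\pi$.

To the four short sides we attach a fixed flat surface $V$, the same for $j=1,2$. It consists of two cylinders of circumference $\frac12$. One of them carries $\mathcal G-2$ handles, each made by cutting two parallel slits and gluing them crosswise.

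The result is a closed surface $X_j$ of genus $\mathcal G$, flat away from finitely many cone points. All cone angles are larger than $2\pi$. At a node, in particular, the total angle consists of two port angles and two collar angles close to $\pi$. We identify $X_1$ and $X_2$ with $M$ by markings that match the corresponding pieces and ports, and agree on $V$. The height $H_2$ is fixed from now on.

\begin{lemma}\label{lem,domination}
As $H_1\to\infty$, we have $\ell_{X_2}\le(1+o(1))\,\ell_{X_1}$ uniformly on $\Gamma$.
\end{lemma}
\begin{proof}
Constants $C$ below do not depend on $H_1$, and arcs are deformed with fixed endpoints.

A shortest closed curve in $K_1$ is a concatenation of segments between distinct ports of $P_1$. Apply Lemma \ref{lem,ports} to each segment. The values of $u$ cancel at each node, so the corresponding class in $K_2$ is not longer. In the same way, an arc of length $\lambda$ in $K_1$ corresponds to an arc of length at most $\lambda+C$ in $K_2$.

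A collar of $X_1$ is $(1+o(1))$-bi-Lipschitz to $c(h)^2d\theta^2+dh^2$, where $\theta\in\R/\mathbb Z$, $0\le h\le H_1$, and $c$ decreases linearly to $\frac12$. So collapsing the collars onto $\partial V$ is $(1+o(1))$-Lipschitz. Consequently, an arc of length $\lambda$ in the closure of $X_1\setminus K_1$ corresponds to an arc of length at most $(1+o(1))\lambda+C$ in $X_2$. For closed curves the constant $C$ is not needed. Moreover, the part $h\le\sqrt{H_1}$ of a collar retracts onto its circuit by a $(1+o(1))$-Lipschitz map.

Now take a closed geodesic of $X_1$, of length $\lambda$. Use this retraction to push into $K_1$ all its excursions that stay in $h\le\sqrt{H_1}$. At most $\lambda/\sqrt{H_1}$ excursions remain. The estimates above show that the length of its class in $X_2$ is at most $(1+o(1))\lambda+2C\lambda/\sqrt{H_1}$.
\end{proof}

Fix a lift of the polygon to $\wM$, and let $\gamma_i\in\Gamma$ be the element with $\gamma_ib_{i+1}=a_i$. Define
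$$v_i=\gamma_{i-1}\gamma_{i+1}^{-1},\qquad w_i=\gamma_{i-1}^{-1}\gamma_{i+1}\gamma_i^{-1}.$$
These elements are represented by the broken lines
\begin{align}
v_i:\quad&a_{i+1}\to a_{i-1}=\gamma_{i-1}b_i\to\gamma_{i-1}b_{i-1}=v_ia_{i+1},\label{eq,v}\\
w_i:\quad&a_i\to b_i=\gamma_{i-1}^{-1}a_{i-1}\to\gamma_{i-1}^{-1}a_{i+1}=\gamma_{i-1}^{-1}\gamma_{i+1}b_{i-1}\to w_ia_i .\label{eq,w}
\end{align}
Thus $v_i$ consists of one side of each triangle. The curve $w_i$ consists of the diagonal $a_ib_i$ and of translates of the sides $a_{i-1}a_{i+1}$ and $b_{i-1}b_{i+1}$.

Around the node $a_i=\gamma_ib_{i+1}$, the four sides of triangles point, in cyclic order, towards
$$a_{i+1},\quad a_{i-1},\quad\gamma_ib_{i-1},\quad\gamma_ib_i .$$
The first and third belong to $v_{i-1}$, and the second and fourth to $v_{i+1}$. So these two curves cross at the node. In $X_1$, each of them has on each side one collar angle and one tip of the star. In $X_2$, all sides and diagonals make angles of at least about $\pi/6$ with the boundary of $P_2$.

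It follows that \eqref{eq,v} in both $X_1$ and $X_2$, and \eqref{eq,w} in $X_2$, make angles larger than $\pi$ on both sides at every node. They are therefore geodesics. They bound no flat strip, so they are the unique closed geodesics in their classes. By \eqref{eq,sides} and \eqref{eq,diag},
\begin{equation}\label{eq,values}
\begin{aligned}
\bar v_i&:=\ell_{X_1}(v_i)=\ell_{X_2}(v_i)=2(\sigma_{i-1}+\sigma_{i+1}),\\
\bar w_i&:=\ell_{X_2}(w_i)=\tfrac12\sum_k\bar v_k+\kappa_i+\kappa_{i-1}+\Delta_i(\eps_2).
\end{aligned}
\end{equation}

\subsection{A separating function}
\hfill\\
Now let $g\in R^-(M)$ be arbitrary. Let $\alpha_i$ be the $g$-axis of $v_i$, oriented in the direction of translation, and put
$$\beta_{i+1}=\gamma_{i-1}^{-1}\alpha_i=\gamma_{i+1}^{-1}\alpha_i .$$
In the flat models, $\alpha_i$ extends the side $a_{i+1}a_{i-1}$ and $\beta_i$ extends the side $b_{i-1}b_{i+1}$. The cyclic order of the endpoints of these six lines at infinity does not depend on the metric. So for every $g$, the lines $\alpha_i$ cross pairwise, and so do the lines $\beta_i$. We may therefore define
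$$a_i=\alpha_{i-1}\cap\alpha_{i+1},\qquad b_i=\beta_{i-1}\cap\beta_{i+1}.$$
Since $\beta_i=\gamma_i^{-1}\alpha_{i-1}$ and $\beta_{i+2}=\gamma_i^{-1}\alpha_{i+1}$, the relations $\gamma_ib_{i+1}=a_i$ still hold.

Let $x_i$ be the signed distance from $a_{i+1}$ to $a_{i-1}$ along $\alpha_i$. Let $x_i'$ be the signed distance from $b_{i-1}$ to $b_{i+1}$ along $\beta_i$. By \eqref{eq,v},
\begin{equation}\label{eq,sum}
x_i+x_{i+1}'=\ell_g(v_i).
\end{equation}

\begin{definition}
We put $\Theta(g)=\sum_ix_i-\sum_ix_i'$.
\end{definition}

The function $\Theta$ is continuous on $R^-(M)$ and invariant under isotopy. Its sign does not change under rescaling. The same definition applies to the flat models, and \eqref{eq,sides} gives $\Theta(X_j)=4\eps_j\sum_i\sigma_i$. Thus
\begin{equation}\label{eq,signs}
\Theta(X_1)>0>\Theta(X_2).
\end{equation}

\begin{proposition}\label{prop,barrier}
There is $\eta>0$, independent of the genus, such that no $g\in R^-(M)$ satisfies
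$$\Theta(g)=0,\qquad|\ell_g(v_i)-\bar v_i|\le\eta,\qquad\ell_g(w_i)\ge\bar w_i-\eta\qquad(i=1,2,3).$$
\end{proposition}
\begin{proof}
Suppose that $\Theta(g)=0$. We first check that Lemma \ref{lem,planar} applies. Let $H_i$ and $H_i'$ be the closed half-planes bounded by $\alpha_i$ and $\beta_i$ whose ideal boundaries are those of the half-planes containing the respective triangles in the flat models. The following statements hold in the models and depend only on the cyclic order at infinity, so they hold for $g$.
\begin{itemize}
\item The line $\alpha_i$ enters $H_{i-1}$ at $a_{i+1}$ and leaves $H_{i+1}$ at $a_{i-1}$.
\item The line $\alpha_i$ is contained in $H_i'$.
\end{itemize}
By the first one, $x_i>0$ if and only if $a_{i-1}$ is interior to $H_{i-1}$, and also if and only if $a_{i+1}$ is interior to $H_{i+1}$. So if one $x_i$ is positive, then all are, and $\bigcap H_i$ is the triangle with vertices $a_i$. The same reasoning applies to the $x_i'$. By \eqref{eq,sum} and $\Theta(g)=0$, both $\sum x_i$ and $\sum x_i'$ are positive. Hence all six numbers are positive. By the second statement, the two triangles satisfy the assumption of Lemma \ref{lem,planar}.

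Write, for $i\ne j$,
$$d_g(a_i,a_j)=s_i+s_j,\qquad d_g(b_{i+1},b_{j+1})=t_i+t_j,$$
with $s,t\in[0,\infty)^3$. Then $\Theta(g)=0$ and \eqref{eq,sum} give
\begin{equation}\label{eq,st}
\sum s_i=\sum t_i,\qquad s_i+t_i=\tfrac12\big(\ell_g(v_{i-1})+\ell_g(v_{i+1})-\ell_g(v_i)\big).
\end{equation}
Apply \eqref{eq,balls} to the points $a_i$ with parameter $s$, and to the points $b_{i+1}$ with parameter $t$. By Lemma \ref{lem,planar}, there is an index $i$ such that
$$d_g(a_i,b_i)\le s_i+t_{i-1}+\kappa_i+\kappa_{i-1}+\omega(s,\kappa)+\omega(t,\kappa).$$
On the other hand, the broken line \eqref{eq,w} shows that
$$\ell_g(w_i)\le d_g(a_i,b_i)+x_i+x_i'=d_g(a_i,b_i)-s_i-t_{i-1}+\tfrac12\sum_k\ell_g(v_k).$$
Combining the two inequalities, we get
\begin{equation}\label{eq,key}
\min_i\Big(\ell_g(w_i)-\tfrac12\sum_k\ell_g(v_k)-\kappa_i-\kappa_{i-1}\Big)\le\omega(s,\kappa)+\omega(t,\kappa).
\end{equation}

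If the proposition were false, we would have such metrics, in some genera, with $\eta\to0$. By \eqref{eq,values} and \eqref{eq,st}, a subsequence of the pairs $(s,t)$ converges to a pair with $s+t=2\sigma$ and $\sum s_i=\sum t_i$. In the limit, \eqref{eq,values}, \eqref{eq,key} and Lemma \ref{lem,concave} give $\min_i\Delta_i(\eps_2)\le0$. This is a contradiction.
\end{proof}

\subsection{The gap between the two distances}

\begin{theorem}\label{thm,gap}
There are $c>0$, independent of the genus, and a nonempty open set $\mathcal U\subset R_1^-(M)\times R_1^-(M)$ such that the following holds for $(g_1,g_2)\in\mathcal U$. Every continuous path in $R^-(M)$ from $g_1$ to a metric isotopic to $g_2$ contains a metric $g$ with
$$d_T(g_1,g)+d_T(g,g_2)\ge d_T(g_1,g_2)+c .$$
In particular, $d_F(g_1,g_2)\ge d_T(g_1,g_2)+c$.
\end{theorem}
\begin{proof}
Choose $c>0$ with $e^{-2c}\bar v_i>\bar v_i-\eta$ and $e^{-2c}\bar w_i>\bar w_i-\eta$ for all $i$. Let $\mathcal U_0$ be the set of pairs $(g_1,g_2)$ in $R^-(M)$ such that
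\begin{gather*}
\Theta(g_1)>0>\Theta(g_2),\qquad d_T(g_1,g_2)<c,\qquad\ell_{g_1}(v_i)<\bar v_i+\eta,\\
e^{-2c}\ell_{g_2}(v_i)>\bar v_i-\eta,\qquad e^{-2c}\ell_{g_2}(w_i)>\bar w_i-\eta
\end{gather*}
for all $i$. This set is open.

For $H_1$ large, the pair $(X_1,X_2)$ satisfies these inequalities, by Lemma \ref{lem,domination}, \eqref{eq,values} and \eqref{eq,signs}. Approximate $X_1$ and $X_2$ by smooth negatively curved metrics as in Lemma \ref{lem,smooth}. The marked length spectra converge uniformly in ratio, and the axes $\alpha_i$, $\beta_i$ converge in Hausdorff distance. In each flat model, two of the $\alpha_i$ meet in a single point and have distinct endpoints at infinity, and likewise for the $\beta_i$. So the crossing points converge, and so does $\Theta$. Hence $\mathcal U_0$ is nonempty.

Let $(g_1,g_2)\in\mathcal U_0$. Any continuous path between their isotopy classes contains a metric $g$ with $\Theta(g)=0$. Suppose that $d_T(g_1,g)+d_T(g,g_2)\le2c$. This sum does not change when we rescale $g$, so we may assume that $d_T(g_1,g)=0$. Then
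$$e^{-2c}\ell_{g_2}\le\ell_g\le\ell_{g_1},$$
which contradicts Proposition \ref{prop,barrier}. Therefore the sum exceeds $2c>d_T(g_1,g_2)+c$.

The conclusion is unchanged when $g_1$ and $g_2$ are rescaled. We take for $\mathcal U$ the set of pairs of entropy one that can be rescaled into $\mathcal U_0$. The last assertion follows from Lemma \ref{lem,basic}.
\end{proof}

By Theorem \ref{thm,FL}, these pairs also satisfy $L\ge e^cS$.

\appendix

\section{Smoothing flat cone metrics}\label{app,smooth}

\begin{lemma}\label{lem,smooth}
Let $X$ be a marked closed surface of genus $\mathcal G$ that is flat away from finitely many cone points of angle larger than $2\pi$. Then there are metrics $g_t\in R^-(M)$ such that $\ell_{g_t}/\ell_X\to1$ uniformly on $\Gamma\setminus\{1\}$ as $t\to0$. After a fixed identification of $X$ with $M$, the distance functions on $\wM$ converge locally uniformly. If $\gamma$ has a unique axis for $X$, its $g_t$-axes converge to this axis in Hausdorff distance.
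\end{lemma}
\begin{proof}
Identify the underlying Riemann surface of $X$ with $M$, compatibly with the marking. Write the flat metric as $e^{2u}g_0$ with $g_0$ hyperbolic. Then $e^u$ is continuous, and $1+\Delta u$ is a positive combination of Dirac masses at the cone points. Put $u_t=e^{t\Delta}u$ and $g_t=e^{2u_t}g_0$. The heat kernel is positive, so
$$K_{g_t}=-e^{-2u_t}(1+\Delta u_t)<0 .$$
From $\partial_tu_t\ge-1$ and Jensen's inequality we get, uniformly on $M$,
$$e^{-t}e^u\le e^{u_t}\le e^{t\Delta}(e^u)=e^u+o(1).$$
Hence $d_{g_t}\ge e^{-t}d_X$ and $d_{g_t}\to d_X$ pointwise. Since the $g_t$ are bounded by a fixed multiple of $g_0$, the convergence is locally uniform. Cutting an $X$-geodesic into pieces of length one and using cocompactness gives $d_{g_t}\le(1+o(1))d_X+o(1)$. This proves the statement on lengths.

By the Arzel\`a--Ascoli theorem, the closed $g_t$-geodesics in the class of $\gamma$ subconverge uniformly to closed curves of $X$-length at most $\ell_X(\gamma)$. Such a curve is a closed geodesic of $X$, and the last statement follows.
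\end{proof}

\section{Some open questions}\label{app,open}

\begin{question}
What are the suprema of $d_F-d_T$ and of $\log L-d_T$ on $R^-(M)\times R^-(M)$? Do they depend on the genus?
\end{question}
We have shown that both lie in $[c,\log(4/\pi)]$.

\begin{question}
Does $d_F=d_T$ hold on a $C^\infty$ neighborhood of the diagonal when $M$ is a surface?
\end{question}
The pairs of Theorem \ref{main3} are close to singular flat metrics, and their construction does not decide this.

\end{document}
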